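\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\SE}{\mathtt{SE}}
\newcommand{\WSE}{\mathtt{WSE}}
\newcommand{\Cal}{\mathtt{Cal}}
\newcommand{\val}{\mathtt{val}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Non-manipulable Learning in Markov Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

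\begin{document}
\maketitle

\begin{abstract}
We consider $K$ episodes of a general-sum Markov game between a learner and a far-sighted optimizer whose rewards the learner never sees. In normal-form and polytope games, suitable no-regret algorithms hold every optimizer to its Stackelberg value. In Markov games, no-regret learning takes exponentially many episodes. We ask instead for \emph{non-manipulability} against every optimizer, together with \emph{low stochastic regret} on every interval in which the optimizer follows a fixed Markov policy.

We give a polynomial-time algorithm that achieves both from observed trajectories alone. If the learner knows its rewards and the transitions, then no optimizer, even a history-dependent one, earns more than $\Ot(\sqrt K)$ above what it gets by committing to a Markov policy. The learner also has $\Ot(\sqrt K)$ regret on every stationary interval, whatever happened before that interval. The hidden factors are polynomial in the size of the game, and the dependence on the numbers of episodes and states is optimal up to logarithms. The $\sqrt K$ rates extend to unknown rewards and transitions, with a necessary relaxation to approximate best responses. Our learner matches its trajectories to best responses to forecasts. Each forecast is a worst case within a shrinking neighborhood of an optimistic estimate, and the neighborhood is reset when the optimizer gains too much at that state.
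\end{abstract}

\section{Introduction}\label{sec:intro}

Reinforcement learning agents manage inventories, trade, and route traffic in environments that they share with other decision makers. One of these may be a far-sighted \emph{optimizer} that knows the learner's algorithm. It can choose actions for what they will teach the learner, and collect the proceeds later. A line of work starting with~\cite{BMSW18,DSS19} asks: \emph{which learning algorithms leave such an optimizer nothing to gain over simply committing to a strategy?}

For games without states, the answer is known. The value of commitment is the optimizer's \emph{Stackelberg value} $\SE$. In normal-form games, a learner with low swap regret concedes at most $\SE+o(1)$ per round~\cite{DSS19}, and low swap regret is also necessary~\cite{MMSS22}. In polytope games, which include Bayesian and extensive-form games, the same role is played by profile swap regret, which can be minimized efficiently~\cite{ACMMSS25,AFFLS26}. In all of these results, protection comes from a strong form of no-regret learning.

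The standard model of multi-agent reinforcement learning is the \emph{Markov game}~\cite{Sha53}. An episode has $H$ steps. In each step the learner picks one of $A$ actions, the optimizer picks one of $B$ actions, and together they move the game among $S$ states. States affect the interaction in two ways:
\begin{itemize}
\item \emph{No-regret learning is intractable.} Competing with the best fixed policy against an arbitrary opponent can take a number of episodes exponential in $H$~\cite{TWYS21,LWJ22}. No strengthening of no-regret learning can therefore give polynomial guarantees.
\item \emph{The learner sees the optimizer only at the states it visits.} It must keep returning to states that looked bad in the past, and every such visit may benefit the optimizer.
\end{itemize}

We therefore require two properties, which Fikioris, Sivan, and Tardos~\cite{FST26} formulated for games with budgets:
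\begin{enumerate}
\item \emph{Non-manipulability:} over $K$ episodes, every optimizer earns at most $\SE\cdot K+o(K)$.
\item \emph{Low interval stochastic regret:} on any interval in which the optimizer follows a fixed Markov policy, the learner earns within $o(K)$ of the best response to that policy.
\end{enumerate}
We take $\SE$ to be the value of committing to a \emph{Markov} policy, although the optimizer may use the entire history when it plays. Allowing richer commitments would only raise the cap. Table~\ref{tab:summary} places these goals among known guarantees. Our question is:
\begin{quote}\itshape
Can a polynomial-time reinforcement learner be non-manipulable in every Markov game, and still learn to best respond whenever its opponent settles down?
\end{quote}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lcc}
\hline
Guarantee with polynomial bounds & Normal-form and polytope games & Markov games\\
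\hline
Low regret against every opponent & \checkmark & $\times$~\cite{TWYS21,LWJ22}\\
Minimax value against every opponent & \checkmark & \checkmark~\cite{TWYS21,LLRZ26}\\
Low regret against a fixed opponent & \checkmark & \checkmark~\cite{AOM17}\\
The last two rows and non-manipulability & \checkmark~\cite{DSS19,ACMMSS25} & \checkmark\ \textbf{this paper}\\
\hline
\end{tabular}
\caption{Guarantees available to a learner, without and with states.}\label{tab:summary}
\end{table}

\paragraph{Our results}
We show that it can. Our learner observes the states visited and the actions that both players take there. It never observes the optimizer's policy or rewards.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:informal}
Suppose that the learner knows its own rewards and the transitions. There is a polynomial-time algorithm with the following high-probability guarantees, where $\cE=\Ot\big(\sqrt{HSB(A+H^2)K}\big)$.
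\begin{enumerate}
\item \emph{Non-manipulability:} on every interval $\cI$ of episodes, every optimizer earns at most $\SE\cdot|\cI|+\cE$.
\item \emph{Low interval stochastic regret:} if the optimizer follows a Markov policy $\sigma$ on $\cI$ and plays arbitrarily elsewhere, then the learner's regret on $\cI$ against the best response to $\sigma$ is at most $2\cE$.
\end{enumerate}
If the rewards and transitions are unknown, both statements hold with $\cE=\Ot\big(H^{5/2}S\sqrt{ABK}\big)$, and with $\SE$ defined through responses of average suboptimality at most $\cE/|\cI|$.
\end{theorem}

We make three comments. First, the bounds do not depend on how often the optimizer changes its behavior, or on any gap or reachability parameter of the game. Second, the benchmark and the rate are essentially the best possible. Any learner with low stochastic regret concedes the weak Stackelberg value (Proposition~\ref{prop:weak}), and one of the two errors must be $\Omega(\sqrt{SK})$ (Theorem~\ref{thm:lower}). For zero-sum games we determine the whole trade-off: up to logarithms and factors of $H$ and $B$, risking $M$ permits interval regret $SK/M$ and no less, for $S\le M\le\sqrt{SK}$. Third, the learner enforces the cap without computing it. Computing $\SE$ is NP-hard, already on trees with chance moves~\cite{LC10}.

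We do not claim optimal dependence on $A$, $B$, or $H$, or on $S$ when the model is unknown. The algorithm also relies on seeing the optimizer's actions.

\subsection{Comparison With Polytope Games and Zero-sum Guarantees}

\paragraph{Polytope games: the cost of unrolling}
A Markov game can be unrolled into an extensive-form game, to which~\cite{ACMMSS25,AFFLS26} apply. The resulting dimension is exponential in $H$, and so are the running time and the error bound. Those algorithms also need the full payoff vector after each episode, and they enforce the larger cap given by history-dependent commitment. To our knowledge, Theorem~\ref{thm:informal} is the first non-manipulability guarantee for general Markov games with polynomial time and error.

\paragraph{Zero-sum guarantees: one optimizer}
Securing the minimax value is the same as capping the one optimizer whose reward is the learner's loss. Liu, Luo, Ratliff, and Zhang~\cite{LLRZ26}, improving on~\cite{TWYS21,LLZR26}, obtain $\Ot(\sqrt K)$ regret against an empirical minimax value, which becomes the best-response value when the opponent is fixed throughout. Their algorithm does not need the opponent's actions, but it is not efficient. It gives no cap on a general-sum opponent and no guarantee on subintervals. Neither their result nor ours implies the other.

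\subsection{Why Markov Games Are Hard: Three Challenges}

\paragraph{1.\ Swap regret at each state is not enough}
A natural design runs a no-swap-regret algorithm at every state, as V-learning does to find correlated equilibria~\cite{JLWY24}. This guarantee allows the optimizer to earn $K/2$ in a game with $\SE=0$ (Appendix~\ref{app:local}). The optimizer uses good outcomes at a later state to subsidize bad ones, and the earlier state sees only their average.

\paragraph{2.\ Forecasts can be accurate on the path and wrong off it}
Suppose that the learner forecasts that a risky state pays nothing, and so avoids it. It is then best responding to a forecast that is never contradicted. It cannot be manipulated, yet its regret is linear if that state in fact pays well. Low regret needs optimism at states about which there is no recent evidence.

\paragraph{3.\ Relearning is itself exploitable}
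One could run an optimistic algorithm and restart it whenever the optimizer changes its behavior. The optimizer can then collect the cost of learning after every restart. Falling back to a defensive strategy after many restarts gives up on later stationary intervals. The learner must be willing to start over any number of times, at a total cost of only $\Ot(\sqrt K)$.

\subsection{Our Techniques}

\paragraph{Matching play to best responses}
In episode $k$ the learner constructs a \emph{reference pair}: a Markov forecast $f_k$ and a best response $\pi_k$ to it. It tries to make its actual visit counts match the expected visit counts of these pairs. If they match, then every optimizer earns about what it would earn against a best responder. We use the saddle-point step of response-based approachability~\cite{BS15,AFFLS26}. Online gradient ascent proposes a reward $\lambda_k$ that exposes the current mismatch, as in~\cite{ABH11,YTZS21}. The learner solves the zero-sum Markov game with this reward, plays the minimizer's strategy, and takes the maximizer's strategy as $f_k$.

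\paragraph{Shrinking the maximizer's choices}
That step alone gives non-manipulability, but its forecasts may be far from the truth at unvisited states. We restrict the maximizer at each state to mixtures $(1-r)g+rq$, where $g$ is an estimate of the optimizer's behavior and $q$ is arbitrary. Such restricted games appear in the robust counter-strategies of~\cite{JZB07,JB09}. We set $r\approx\sqrt K/t$, where $t$ is the number of episodes since the state was last restarted. The restriction may let the optimizer gain, and a cumulative-sum test~\cite{Pag54} restarts the state when the gain exceeds roughly $t/\sqrt K$. These allowances add up to about $\sqrt K$ for any number of restarts. Against a stationary optimizer, the weight $r$ on the worst case absorbs the sampling noise, so each state restarts at most once.

\paragraph{Optimism from the time between visits}
The center $g$ moves a fraction of roughly $G/\sqrt K$ of the empirical distribution to the action that is best for the learner. Here $G$ is the largest average time between visits to the state over any recent window. This is enough optimism for all possible starting points of the stationary interval at once. It is also cheap: over $t$ episodes, the values of $G$ at the visits sum to $O(t\log t)$.

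\subsection{Related Work}

\paragraph{Strategizing against learners}
Beyond the work above, \cite{CFLW26} study non-manipulability with several learners, and \cite{AYS24} show how to manipulate Q-learners in repeated games. Our target, the convex hull of best-response occupancy measures, is the Markov analog of the set that defines profile swap regret~\cite{ACMMSS25}. In stateless budgeted games with full feedback, \cite{FST26} control manipulation through a calibration error that depends on the learner's response, and control regret through a second condition on the same forecasts. Our analysis is divided in the same way. Their second condition is updated from the payoffs of all actions in every round, which trajectories do not reveal.

\paragraph{Approachability with states}
Mannor and Shimkin~\cite{MS03} use approachability to attain a relaxed best-response benchmark in stochastic games. Yu, Tian, Zhang, and Sra~\cite{YTZS21} approach a given convex set in an unknown episodic Markov game. Their method needs computational access to the set. For our set, the support function is the Stackelberg value. Approaching it also does not imply low regret (Challenge~2).

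\paragraph{Safe exploitation and non-stationarity}
Powers and Shoham~\cite{PS04} ask for learners that are safe against all opponents and optimal against stationary ones. Ganzfried and Sandholm~\cite{GS15} exploit opponents in zero-sum games by risking only past winnings, and \cite{MSSVC25} combine safety with regret guarantees. Restart tests over many windows are standard in non-stationary bandits and reinforcement learning~\cite{AGO19,WL21}. There the bounds grow with the total amount of change, and the environment has no payoff to cap.

\section{Model and Definitions}\label{sec:model}

The state set $\cS$ has size $S$ and is partitioned into layers $\cS_1=\{s_1\},\cS_2,\dots,\cS_H$. Layer $H+1$ is a single terminal state outside $\cS$, where all value functions are zero. Let $\cZ=\cS\times[A]\times[B]$ and $N=SAB$. We write $\Delta_n$ for the set of distributions on $[n]$.

At a state $s\in\cS_h$, the learner picks $a\in[A]$ and the optimizer simultaneously picks $b\in[B]$. Write $z=(s,a,b)$. The optimizer receives $w(z)\in[0,1]$. The learner's reward and the next state are drawn from a distribution that depends only on $z$. The reward lies in $[0,1]$ and has mean $u(z)$, and the next state has law $P(\cdot\mid z)$ on layer $h+1$. The learner observes $b$, its reward, and the next state. For a function $V$ on states, let $PV(z)=\sum_{s'}P(s'\mid z)V(s')$.

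The optimizer may use the whole history and the learner's current policy, but not the learner's current action draw. In the \emph{known model}, the learner knows $u$ and $P$. In the \emph{unknown model}, it knows neither. It never knows $w$. Let $o_k\in\{0,1\}^{\cZ}$ indicate the $H$ triples visited in episode $k\in[K]$. We measure the players' payoffs in that episode by $\ip{u}{o_k}$ and $\ip{w}{o_k}$.

\paragraph{Stackelberg value}
For Markov policies $\pi:\cS\to\Delta_A$ and $\sigma:\cS\to\Delta_B$, the \emph{occupancy measure} $d^{\pi,\sigma}(z)$ is the probability that an episode visits $z$. Define
\[
U^\star(\sigma)=\max_\pi\ip{u}{d^{\pi,\sigma}},\qquad
\gap(\pi,\sigma)=U^\star(\sigma)-\ip{u}{d^{\pi,\sigma}},\qquad
\val=\min_\sigma U^\star(\sigma).
\]
For $\varepsilon\ge0$, let
\begin{equation}\label{eq:se}
\SE_w(\varepsilon)=\max_\mu\ \E_{(\pi,\sigma)\sim\mu}\ip{w}{d^{\pi,\sigma}}
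\qquad\text{such that}\qquad
\E_{(\pi,\sigma)\sim\mu}\,\gap(\pi,\sigma)\le\varepsilon,
\end{equation}
where $\mu$ ranges over finitely supported distributions on pairs of Markov policies. Then $\SE_w:=\SE_w(0)$ is the usual (strong) Stackelberg value for Markov commitments. The points $(\gap(\pi,\sigma),\ip{w}{d^{\pi,\sigma}})$ form a compact subset of the plane, so their convex hull is compact. Hence the maximum in \eqref{eq:se} is attained, and $\SE_w(\varepsilon)$ decreases to $\SE_w$ as $\varepsilon\to0$.

\begin{remark}
In the unknown model, a bound that is uniform over games needs $\varepsilon>0$. Take $H=B=1$ and two actions with Bernoulli rewards of means $1/2$ and $1/2\pm1/K$. The learner cannot tell the two games apart, so in one of them it takes the worse action $\Omega(K)$ times. An optimizer that is paid only for that action has $\SE_w=0$.
\end{remark}

\paragraph{Stationary intervals}
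Fix an interval $\cI\subseteq[K]$ and a Markov policy $\sigma$, both unknown to the learner. We call $\cI$ \emph{$\sigma$-stationary} if, at every step of every episode in $\cI$, the optimizer's action at the current state $s$ has law $\sigma(s)$ conditionally on the past. The learner's regret on $\cI$ is $|\cI|\,U^\star(\sigma)-\sum_{k\in\cI}\ip{u}{o_k}$.

\paragraph{Notation}
For $p,q\in\Delta_B$ and $\rho\in[0,1]$, let
\[
D(p,q)=\sum_b\big(\sqrt{p(b)}-\sqrt{q(b)}\big)^2,\qquad
C(p,\rho)=\{(1-\rho)p+\rho q':q'\in\Delta_B\}.
\]
The function $\sqrt D$ is a metric, and $D(p,q)\le\min\{2,\mathrm{KL}(p\|q)\}$. The notation $\Ot$ hides factors polylogarithmic in $NK/\delta$, where $\delta\in(0,1]$ is the failure probability. Running time counts exact arithmetic operations and calls to a linear programming solver.

\section{Non-manipulable Algorithm That Keeps Exploring}\label{sec:algo}

In this section we define the algorithm. It uses the parameters
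\begin{equation}\label{eq:params}
\begin{gathered}
L=2\ln\frac{4S(K+1)^{B+2}}{\delta},\qquad \Lambda=1+\ln K,\qquad \theta=24HL\Lambda,\\
\gamma=\sqrt{SLK/H},\qquad \eta=2\sqrt{N/(HK)}.
\end{gathered}
\end{equation}

\paragraph{Estimating the game}
In the known model, set $\hat u_k=u$, $\hat P_k=P$, and $\beta_k=0$. In the unknown model, let $m_k(z)$ count the visits to $z$ before episode $k$. Let $\hat u_k(z)$ and $\hat P_k(\cdot\mid z)$ be the empirical averages over those visits, with arbitrary valid values if there are none. Set
\[
\beta_k(z)=\min\Big\{1,\sqrt{L'/(m_k(z)+1)}\Big\},\qquad L'=S+\ln(8NK/\delta).
\]
These estimates are never restarted.

\paragraph{Epochs and tests}
Each state $s$ divides the episodes into its own consecutive \emph{epochs}, the first of which begins in episode $1$. The \emph{age} $t_k(s)$ is the number of episodes in the current epoch up to and including $k$, whether or not $s$ was visited in them.

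In episode $k$, \emph{window $\tau$} consists of the $\tau-1$ episodes $k-\tau+1,\dots,k-1$. Let $n_\tau$ be the number of visits to $s$ in this window. Let $p_\tau$ be the empirical distribution of the optimizer's actions at those visits, taken to be uniform if $n_\tau=0$. We suppress the dependence of $n_\tau$ and $p_\tau$ on $k$ and $s$. The algorithm also records a \emph{gain} $e_k(s)$ in each episode, which is zero unless $s$ is visited.

At the start of episode $k\ge2$, let $t=t_{k-1}(s)+1$. The epoch continues, with $t_k(s)=t$, if both of the following tests pass:
\begin{align}
\sum_{i=j}^{k-1}e_i(s)&\le\frac{\theta\,(t-1)}{\gamma}&&\text{for all } j\in\{k-t+1,\dots,k-1\},\label{eq:gaintest}\\
D(p_\tau,p_t)&\le\frac{4L}{n_\tau+1}&&\text{for all }\tau\in[t].\label{eq:windowtest}
\end{align}
Otherwise $s$ \emph{restarts}: a new epoch begins and $t_k(s)=1$. In either case, \eqref{eq:windowtest} holds with $t=t_k(s)$. With this value of $t$, define
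\begin{equation}\label{eq:local}
\bar p_k(s)=p_t,\quad
G_k(s)=\max_{\tau\in[t]}\frac{\tau}{n_\tau+1},\quad
\nu_k(s)=\min\Big\{1,\frac{9LG_k(s)}{\gamma}\Big\},\quad
r_k(s)=\min\Big\{1,\frac{\gamma}{t}\Big\}.
\end{equation}
The weight $\nu_k(s)$ is given to optimism, and the weight $r_k(s)$ to the worst case.

\paragraph{Planning}
Algorithm~\ref{alg:main} runs two backward recursions together. The pair $(Y_k,W_k)$ solves the restricted zero-sum game with reward $\lambda_k$. The pair $(Q_k,V_k)$ computes a best response to the resulting forecast, with a standard exploration bonus~\cite{AOM17}. The learner plays $x_k$. The best response $\pi_k$ serves only as a reference.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Hedging Around Optimistic Estimates}\label{alg:main}
Set $\lambda_1=0\in\mathbb R^{\cZ}$\;
\For{$k=1,\dots,K$}{
  At every state, run the tests and compute \eqref{eq:local}\;
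  \For{$h=H,\dots,1$ \textup{and} $s\in\cS_h$}{
    For all $z=(s,a,b)$, set $Q_k(z)=\min\{H-h+1,\ \hat u_k(z)+\hat P_kV_k(z)+H\beta_k(z)\}$\;
    For all $z=(s,a,b)$, set $Y_k(z)=\lambda_k(z)+\hat P_kW_k(z)$\;
    Let $g_k(s)$ maximize $\max_a\ip{Q_k(s,a,\cdot)}{g}$ over $g\in C(\bar p_k(s),\nu_k(s))$\label{line:center}\;
    Let $(x_k(s),f_k(s))$ be a saddle point, and $W_k(s)$ the value, of $\min_{x\in\Delta_A}\max_{f\in C(g_k(s),r_k(s))}\sum_{a,b}x(a)Y_k(s,a,b)f(b)$\label{line:saddle}\;
    Set $V_k(s)=\max_a\ip{Q_k(s,a,\cdot)}{f_k(s)}$ and let $\pi_k(s)$ be a maximizer\;
  }
  Play $x_k$ and observe $o_k$\;
  For each visited triple $(s,a,b)$, set $e_k(s)=\ip{x_k(s)}{Y_k(s,\cdot,b)}-W_k(s)$\;
  Let $\hat d_k$ be the occupancy measure of $(\pi_k,f_k)$ under $\hat P_k$\;
  Let $\lambda_{k+1}$ be the Euclidean projection of $\lambda_k+\eta(o_k-\hat d_k)$ onto $[-1,1]^{\cZ}$\;
}
\end{algorithm}

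In layer $h$, the values of $Q_k$ and $V_k$ lie in $[0,H-h+1]$, and those of $Y_k$ and $W_k$ have absolute value at most $H-h+1$.

\paragraph{A formula for the gain}
Fix $k$ and $s$. Let $y(b)=\ip{x_k(s)}{Y_k(s,\cdot,b)}$ and $y^{\max}=\max_by(b)$, and define
\[
\ell_{k,s}(b)=\frac{y^{\max}-y(b)}{2H}\in[0,1].
\]
This vector is determined before episode $k$ is played. By the saddle-point property,
\[
W_k(s)=\max_{f\in C(g_k(s),r_k(s))}\ip{y}{f}=y^{\max}-2H(1-r_k(s))\ip{\ell_{k,s}}{g_k(s)}.
\]
Hence, if $s$ is visited and the optimizer plays $b$ there, then
\begin{equation}\label{eq:gain}
e_k(s)=2H\Big[(1-r_k(s))\ip{\ell_{k,s}}{g_k(s)}-\ell_{k,s}(b)\Big].
\end{equation}
In particular, the gain is never positive while $t_k(s)\le\gamma$.

\section{Occupancy-calibration Error (Low Manipulability)}\label{sec:cal}

In this section we define an error that compares the learner's play with its reference pairs, and show that it controls both players' payoffs. The \emph{occupancy-calibration error} is
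\begin{equation}\label{eq:cal}
\Cal=\max_{\cI}\ \max_{(c_k)_{k\in\cI}}\ \sum_{k\in\cI}\ip{c_k}{o_k-\hat d_k}.
\end{equation}
Here $\cI$ ranges over intervals, and $(c_k)$ ranges over sequences in $[-1,1]^{\cZ}$ with $\sum_k\|c_{k+1}-c_k\|_1\le N$. Constant sequences would suffice in the known model. We allow slowly changing ones so that we can also test with the bonuses.

We first record what we need from the estimates. Let $\Gamma=0$ in the known model and $\Gamma=2\sqrt{L'NHK}$ in the unknown model.

\begin{lemma}\label{lem:model}
It always holds that $\sum_{k=1}^K\ip{\beta_k}{o_k}\le\Gamma$. With probability at least $1-\delta/4$, for all $k$ and $z$,
\begin{equation}\label{eq:accurate}
|\hat u_k(z)-u(z)|\le\beta_k(z)\qquad\text{and}\qquad
\tfrac12\|\hat P_k(\cdot\mid z)-P(\cdot\mid z)\|_1\le\beta_k(z).
\end{equation}
\end{lemma}

\begin{proof}
Only the unknown model needs a proof. A triple is visited at most once per episode. If it is visited $m$ times in total, it contributes at most $\sum_{n=1}^m\sqrt{L'/n}\le2\sqrt{L'm}$. The totals sum to $HK$, so the first claim follows from the Cauchy--Schwarz inequality.

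Both inequalities in \eqref{eq:accurate} are trivial when $\beta_k(z)=1$, which includes the case $m_k(z)=0$. For the first $n\ge1$ samples at $z$, apply Hoeffding's inequality to the reward and to each set of next states. One of the two errors exceeds $\sqrt{L'/(n+1)}$ with probability at most $(2+2^S)e^{-2nL'/(n+1)}\le2e^{S-L'}=\delta/(4NK)$. Take a union bound over $z$ and $n\in[K]$.
\end{proof}

Next we show that $\pi_k$ is an approximate best response to $f_k$ in the true game. Write $d_k=d^{\pi_k,f_k}$ and $\kappa_k=\ip{\beta_k}{\hat d_k}$.

\begin{lemma}\label{lem:reference}
Assume \eqref{eq:accurate}. For every episode $k$:
\begin{enumerate}
\item[(a)] $Q_k(z)\ge u(z)+PV_k(z)$ for all $z$;
\item[(b)] $U^\star(f_k)\le V_k(s_1)\le\ip{u}{\hat d_k}+2H\kappa_k$;
\item[(c)] $|\ip{c}{\hat d_k-d_k}|\le H\kappa_k$ for all $c\in[0,1]^{\cZ}$;
\item[(d)] $\gap(\pi_k,f_k)\le3H\kappa_k$.
\end{enumerate}
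\end{lemma}

\begin{proof}
Let $z$ be in layer $h$. On the next layer, $V_k$ takes values in $[0,H-h]$. Hence $u(z)+PV_k(z)$ is at most $H-h+1$, and by \eqref{eq:accurate} it is at most $\hat u_k(z)+\hat P_kV_k(z)+H\beta_k(z)$. This proves (a).

By (a), $V_k(s)\ge\max_a\ip{(u+PV_k)(s,a,\cdot)}{f_k(s)}$, so backward induction gives $V_k(s_1)\ge U^\star(f_k)$. We also have $Q_k\le u+\hat P_kV_k+2H\beta_k$. Unrolling this inequality along $(\pi_k,f_k)$ under $\hat P_k$ completes (b).

For (c), run $(\pi_k,f_k)$ under $\hat P_k$ and under $P$. While the two runs agree, use the same actions and couple the transitions maximally. The runs separate right after $z$ with probability at most $\hat d_k(z)\beta_k(z)$, so they separate at all with probability at most $\kappa_k$. In each run the total of $c$ lies in $[0,H]$, which gives (c). Part (d) follows from (b) and from (c) with $c=u$.
\end{proof}

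\subsection{Occupancy-calibration Error Implies Non-manipulability}

The reference pairs of an interval form a feasible solution of \eqref{eq:se}, and the calibration error bounds how far real payoffs are from its value. One point needs care. The bonus is measured along the reference pairs, which are never played, so it is not obviously small. Calibration transfers it to the real trajectories.

\begin{theorem}\label{thm:manip}
Assume \eqref{eq:accurate}. Let $X=0$ in the known model and $X=H(\Gamma+\Cal)$ in the unknown model. For every interval $\cI$ and every $w\in[0,1]^{\cZ}$,
\begin{align}
\sum_{k\in\cI}\ip{w}{o_k}&\le|\cI|\cdot\SE_w\big(3X/|\cI|\big)+\Cal+X,\label{eq:manip}\\
\sum_{k\in\cI}\ip{u}{o_k}&\ge\sum_{k\in\cI}V_k(s_1)-\Cal-2X.\label{eq:earn}
\end{align}
\end{theorem}

\begin{proof}
Each coordinate of $\beta_k$ is nonincreasing in $k$ and lies in $[0,1]$. So $c_k=-\beta_k$ is allowed in \eqref{eq:cal}, and
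\[
\sum_{k\in\cI}\kappa_k\le\sum_{k\in\cI}\ip{\beta_k}{o_k}+\Cal\le\Gamma+\Cal.
\]
In the known model $\kappa_k=0$. In both models, therefore, $H\sum_{k\in\cI}\kappa_k\le X$.

Taking $c_k=w$ in \eqref{eq:cal} and using Lemma~\ref{lem:reference}(c) gives
\[
\sum_{k\in\cI}\ip{w}{o_k}\le\sum_{k\in\cI}\ip{w}{d_k}+\Cal+X.
\]
By Lemma~\ref{lem:reference}(d), the uniform distribution on the pairs $(\pi_k,f_k)$, $k\in\cI$, has expected gap at most $3X/|\cI|$. This proves \eqref{eq:manip}. For \eqref{eq:earn}, take $c_k=-u$ and use Lemma~\ref{lem:reference}(b).
\end{proof}

\section{Optimism of the Forecasts (Low Stochastic Regret)}\label{sec:optimism}

By \eqref{eq:earn}, the learner earns about what its forecasts promise. In this section we show that on a stationary interval they promise nearly $U^\star(\sigma)$. The results hold for any $\gamma>0$ and for any rule that chooses $\lambda_k\in[-1,1]^{\cZ}$ from the past.

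\paragraph{Two deterministic inequalities}
The first inequality trades a small multiplicative loss for an estimation error of second order.

\begin{lemma}\label{lem:hellinger}
For $p,q\in\Delta_B$, $\ell\in[0,1]^B$, and $\rho\in(0,1]$,
\[
(1-\rho)\ip{\ell}{p}\le\ip{\ell}{q}+D(p,q)/\rho.
\]
\end{lemma}

\begin{proof}
The case $\rho=1$ is trivial. Otherwise the Cauchy--Schwarz inequality gives $x^2\le y^2/(1-\rho)+(x-y)^2/\rho$ for all real $x,y$. Hence $(1-\rho)x^2\le y^2+(x-y)^2/\rho$. Put $x=\sqrt{p(b)}$ and $y=\sqrt{q(b)}$, multiply by $\ell(b)$, and sum over $b$.
\end{proof}

The second inequality shows that optimism is small at most visits, for every pattern of visits.

\begin{lemma}\label{lem:gaps}
Consider the first $t$ episodes of an epoch of $s$. The sum of $G_k(s)$ over those episodes in which $s$ is visited is at most $\Lambda t$.
\end{lemma}

\begin{proof}
Let the visits occur at ages $\alpha_1<\dots<\alpha_m\le t$, and put $\alpha_0=0$. Consider the $i$-th visit, and a window $\tau\le\alpha_i$ with $n_\tau=n$. This window covers the ages $\alpha_i-\tau+1,\dots,\alpha_i-1$ and does not cover $\alpha_{i-n-1}$. So $\tau\le\alpha_i-\alpha_{i-n-1}$, and
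\[
\frac{\tau}{n+1}\le\sum_{j=i-n}^{i}\frac{\alpha_j-\alpha_{j-1}}{n+1}\le\sum_{j=1}^{i}\frac{\alpha_j-\alpha_{j-1}}{i-j+1}.
\]
The right side does not depend on $\tau$, so it bounds $G_k(s)$ at the $i$-th visit. When we sum over $i$, each difference $\alpha_j-\alpha_{j-1}$ gets a coefficient of at most $1+\frac12+\dots+\frac1K\le\Lambda$.
\end{proof}

\paragraph{Concentration on a stationary interval}
For the rest of the section, fix a $\sigma$-stationary interval $\cI$ with first episode $k_0$. Let $\mathcal K_s$ be the set of episodes in which $s$ is visited, and let $b_i(s)$ be the optimizer's action at $s$ in episode $i\in\mathcal K_s$.

\begin{lemma}\label{lem:conc}
With probability at least $1-\delta/2$, the following hold at every state $s$.
\begin{enumerate}
\item[(a)] If a (possibly empty) subinterval of $\cI$ contains $n$ visits to $s$, with empirical distribution $p$, then $D(p,\sigma(s))\le L/(n+1)$.
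\item[(b)] For every subinterval $\mathcal J\subseteq\cI$ and every $\rho=\gamma/t$ with $t\in[K]$ and $t>\gamma$,
\[
\sum_{i\in\mathcal J\cap\mathcal K_s}\Big[(1-\rho/2)\ip{\ell_{i,s}}{\sigma(s)}-\ell_{i,s}(b_i(s))\Big]\le\frac L\rho.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=0$, (a) holds because $D\le2\le L$. The successive actions at $s$ during $\cI$, padded with independent draws, form an i.i.d.\ sequence of length $K$ with law $\sigma(s)$. The actions in any subinterval form a block of consecutive terms of this sequence. For the empirical distribution $p$ of a fixed block of length $n\ge1$, the method of types~\cite[Theorem 11.2.1]{CT06} gives
\[
\Pr[\mathrm{KL}(p\|\sigma(s))>x]\le(n+1)^Be^{-nx}.
\]
Take $x=L/(n+1)$, so that $nx\ge L/2$. A union bound over states and blocks shows that (a) fails with probability at most $SK^2(K+1)^Be^{-L/2}\le\delta/4$.

For (b), note that every $v\in[0,1]$ satisfies $e^{-\rho v}\le1-\rho(1-\rho/2)v$. At a visit to $s$ in episode $i\in\cI$, the conditional expectation of $e^{-\rho\ell_{i,s}(b_i(s))}$ is therefore at most $\exp(-\rho(1-\rho/2)\ip{\ell_{i,s}}{\sigma(s)})$. It follows that the exponential of $\rho$ times the sum in (b) has expectation at most $1$. By Markov's inequality, each instance of (b) fails with probability at most $e^{-L}$. There are at most $SK^3$ instances, and $SK^3e^{-L}\le\delta/4$.
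\end{proof}

\paragraph{Bounding the number of restarts}
An epoch that began before $\cI$ may contain arbitrary data, and may end at any time. The next lemma shows that its successor survives to the end of $\cI$.

\begin{lemma}\label{lem:restart}
On the event of Lemma~\ref{lem:conc}, at most one epoch of each state begins in $\cI$.
\end{lemma}

\begin{proof}
Fix $s$ and drop it from the notation. Suppose that an epoch began in $\cI$ and has age $t$ in episode $k-1$, where $k\in\cI$. We show that both tests pass at the start of episode $k$. All episodes involved in the tests lie in $\cI$.

For \eqref{eq:windowtest}, let $\tau\le t+1$, so that $n_\tau\le n_{t+1}$. By Lemma~\ref{lem:conc}(a) and the triangle inequality,
\[
\sqrt{D(p_\tau,p_{t+1})}\le\sqrt{\frac{L}{n_\tau+1}}+\sqrt{\frac{L}{n_{t+1}+1}}\le2\sqrt{\frac{L}{n_\tau+1}}.
\]

For \eqref{eq:gaintest}, we must show that $\sum_{i\in\mathcal J}e_i\le\theta t/\gamma$ for every interval $\mathcal J=\{j,\dots,k-1\}$ in the epoch. If $t\le\gamma$, then no gain in the epoch is positive, by \eqref{eq:gain}. Otherwise let $\rho=\gamma/t$. Then $r_i\ge\rho$ for all $i\in\mathcal J$, so $1-r_i\le(1-\rho/2)^2$. Since $g_i\in C(\bar p_i,\nu_i)$, we also have $\ip{\ell_i}{g_i}\le\ip{\ell_i}{\bar p_i}+\nu_i$. At each visit $i\in\mathcal J$, equation~\eqref{eq:gain} and Lemma~\ref{lem:hellinger} with parameter $\rho/2$ give
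\begin{align*}
\frac{e_i}{2H}&\le\nu_i+(1-\rho/2)^2\ip{\ell_i}{\bar p_i}-\ell_i(b_i)\\
&\le\nu_i+\frac{2D(\bar p_i,\sigma)}{\rho}+\Big[(1-\rho/2)\ip{\ell_i}{\sigma}-\ell_i(b_i)\Big].
\end{align*}
We sum each of the three terms over the visits in $\mathcal J$.

The first term sums to at most $9L\Lambda t/\gamma$, by \eqref{eq:local} and Lemma~\ref{lem:gaps}. At the $n$-th visit of the epoch, $\bar p_i$ is based on $n-1$ samples, so $D(\bar p_i,\sigma)\le L/n$. The second term thus sums to at most $2L\Lambda t/\gamma$. The third sums to at most $Lt/\gamma$, by Lemma~\ref{lem:conc}(b). Altogether,
\[
\sum_{i\in\mathcal J}e_i\le2H\cdot\frac{12L\Lambda t}{\gamma}=\frac{\theta t}{\gamma}.\qedhere
\]
\end{proof}

\subsection{The Forecasts Are Optimistic on Stationary Intervals}

We now compare the forecast values with $U^\star(\sigma)$. The proof uses the longest window that lies inside both $\cI$ and the current epoch. The algorithm does not know which window this is, but \eqref{eq:windowtest} and $G_k(s)$ account for all of them. The resulting bound holds at every state, including states that the learner is not visiting.

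\begin{theorem}\label{thm:optimism}
Assume \eqref{eq:accurate} and the event of Lemma~\ref{lem:conc}. Then
\[
\sum_{k\in\cI}V_k(s_1)\ge|\cI|\,U^\star(\sigma)-4H^2\Lambda\gamma.
\]
\end{theorem}

\begin{proof}
For $k\in\cI$, let $\tau_k(s)=\min\{t_k(s),k-k_0+1\}$. We first show that for every state $s$ and action $a$,
\begin{equation}\label{eq:localopt}
V_k(s)\ge\ip{Q_k(s,a,\cdot)}{\sigma(s)}-\frac{2H\gamma}{\tau_k(s)}.
\end{equation}
Fix $k$ and $s$ and drop them from the notation, writing $Q_a=Q_k(s,a,\cdot)$ and $\tau=\tau_k(s)$. Window $\tau$ lies in $\cI$, so $D(p_\tau,\sigma)\le L/(n_\tau+1)$. It also lies in the current epoch, so \eqref{eq:windowtest} gives $D(p_\tau,\bar p)\le4L/(n_\tau+1)$. By the triangle inequality for $\sqrt D$,
\[
D(\bar p,\sigma)\le\frac{9L}{n_\tau+1}\le\frac{9LG}{\tau}.
\]

Let $b^\star$ maximize $Q_a$, and put $\ell(b)=(Q_a(b^\star)-Q_a(b))/H\in[0,1]$. We claim that
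\[
(1-\nu)\ip{\ell}{\bar p}\le\ip{\ell}{\sigma}+\gamma/\tau.
\]
This is trivial if $\nu=1$. Otherwise $\nu=9LG/\gamma$, and it follows from Lemma~\ref{lem:hellinger} and the previous display. Now let $g'\in C(\bar p,\nu)$ place its free mass $\nu$ on $b^\star$. By the choice of $g$ in line~\ref{line:center},
\[
\max_{a'}\ip{Q_{a'}}{g}\ge\ip{Q_a}{g'}=Q_a(b^\star)-H(1-\nu)\ip{\ell}{\bar p}\ge\ip{Q_a}{\sigma}-\frac{H\gamma}{\tau}.
\]
Since $f\in C(g,r)$ and $0\le Q\le H$, we have $V\ge\max_{a'}\ip{Q_{a'}}{g}-Hr$. Together with $r\le\gamma/t\le\gamma/\tau$, this proves \eqref{eq:localopt}.

Let $\pi^\star$ be a deterministic best response to $\sigma$, and let $d^\star(s)$ be the probability that $(\pi^\star,\sigma)$ visits $s$. Apply \eqref{eq:localopt} with $a=\pi^\star(s)$, use Lemma~\ref{lem:reference}(a), and unroll along $(\pi^\star,\sigma)$ under $P$. This gives
\[
V_k(s_1)\ge U^\star(\sigma)-\sum_sd^\star(s)\,\frac{2H\gamma}{\tau_k(s)}.
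\]
By Lemma~\ref{lem:restart}, the sequence $(\tau_k(s))_{k\in\cI}$ consists of at most two runs of the form $1,2,3,\dots$. Hence $\sum_{k\in\cI}1/\tau_k(s)\le2\Lambda$. The weights $d^\star(s)$ do not depend on $k$ and sum to $H$, so summing over $k$ completes the proof.
\end{proof}

\section{Bounding the Calibration Error}\label{sec:bound}

It remains to show that $\Cal$ is small against every optimizer. We first bound the gains, then the mismatch in the directions $\lambda_k$, and finally the mismatch in all directions. The first two lemmas again hold for any $\gamma>0$ and any rule that chooses $\lambda_k\in[-1,1]^{\cZ}$ from the past.

\begin{lemma}\label{lem:gain}
For every state $s$ and every interval $\cI$, it always holds that $\sum_{k\in\cI}e_k(s)\le26HL\Lambda K/\gamma$.
\end{lemma}

\begin{proof}
Consider an epoch of total length $T$ that meets $\cI$ in the episodes $j,\dots,k$. If $j<k$, then \eqref{eq:gaintest} passed at the start of episode $k$, so $\sum_{i=j}^{k-1}e_i(s)\le\theta T/\gamma$. If $j=k$, this sum is empty. By \eqref{eq:gain}, the last gain satisfies $e_k(s)\le2H(1-r_k(s))$. This bound is zero if $t_k(s)\le\gamma$, and is at most $2H\le2HT/\gamma$ otherwise. The epoch thus contributes at most $(\theta+2H)T/\gamma\le26HL\Lambda T/\gamma$. The lengths of the epochs sum to $K$.
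\end{proof}

The next lemma uses both sides of the saddle point. Against $f_k$, no policy of the learner gets the total of $\lambda_k$ below $W_k(s_1)$. Against $x_k$, the optimizer gets it above $W_k(s_1)$ only through the recorded gains, noise, and model error.

\begin{lemma}\label{lem:direction}
There is a martingale difference sequence $(\xi_{k,h})$, indexed by the $HK$ steps and with $|\xi_{k,h}|\le4H$, such that whenever \eqref{eq:accurate} holds, every interval $\cI$ satisfies
\[
\sum_{k\in\cI}\ip{\lambda_k}{o_k-\hat d_k}\le\frac{26HSL\Lambda K}{\gamma}+2H\Gamma+\sum_{k\in\cI}\sum_{h=1}^H\xi_{k,h}.
\]
\end{lemma}

\begin{proof}
By line~\ref{line:saddle}, $\ip{Y_k(s,a,\cdot)}{f_k(s)}\ge W_k(s)$ for every $a$, and in particular for $a=\pi_k(s)$. Unrolling along $(\pi_k,f_k)$ under $\hat P_k$ gives
\begin{equation}\label{eq:refside}
\ip{\lambda_k}{\hat d_k}\ge W_k(s_1).
\end{equation}

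Now let step $h$ of episode $k$ visit $z=(s,a,b)$ and move to $s'$. Define
\[
\xi_{k,h}=\Big[Y_k(z)-\ip{x_k(s)}{Y_k(s,\cdot,b)}\Big]+\Big[W_k(s')-PW_k(z)\Big].
\]
Given the past and $b$, the action $a$ has law $x_k(s)$. Given also $a$, the state $s'$ has law $P(\cdot\mid z)$. So $\xi_{k,h}$ has conditional mean zero, and each bracket has absolute value at most $2H$. The definitions of $Y_k$ and $e_k$ give
\[
\lambda_k(z)+W_k(s')-W_k(s)=e_k(s)+\xi_{k,h}+(P-\hat P_k)W_k(z).
\]
By \eqref{eq:accurate}, the last term is at most $2H\beta_k(z)$. Summed over $h$, the left side telescopes to $\ip{\lambda_k}{o_k}-W_k(s_1)$. With \eqref{eq:refside}, we obtain
\[
\ip{\lambda_k}{o_k-\hat d_k}\le\sum_se_k(s)+\sum_h\xi_{k,h}+2H\ip{\beta_k}{o_k}.
\]
Sum over $k\in\cI$ and apply Lemmas~\ref{lem:gain} and~\ref{lem:model}.
\end{proof}

We now use the values of $\gamma$ and $\eta$ from \eqref{eq:params}, and the update rule for $\lambda_k$.

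\begin{lemma}\label{lem:cal}
Against any optimizer, with probability at least $1-\delta/2$, condition~\eqref{eq:accurate} holds and
\[
\Cal\le\cE:=4\sqrt{NHK}+38\Lambda\sqrt{H^3SLK}+2H\Gamma.
\]
\end{lemma}

\begin{proof}
We begin with the tracking analysis of projected gradient ascent~\cite{Zin03}. Let $v_k=o_k-\hat d_k$. On each layer, $v_k$ is a difference of two probability vectors, so $\|v_k\|_2^2\le2H$. Fix $\cI$ and $(c_k)$ as in \eqref{eq:cal}. Projection does not increase the distance to $c_k$, so
\[
\ip{c_k-\lambda_k}{v_k}\le\frac{\|\lambda_k-c_k\|_2^2-\|\lambda_{k+1}-c_k\|_2^2}{2\eta}+\eta H.
\]
All of the vectors $\lambda_k$ and $c_k$ lie in $[-1,1]^{\cZ}$. Therefore $\|\lambda_k-c_k\|_2^2\le4N$ and
\[
\|\lambda_{k+1}-c_{k+1}\|_2^2-\|\lambda_{k+1}-c_k\|_2^2\le4\|c_{k+1}-c_k\|_1.
\]
Summing over $k\in\cI$ yields
\begin{equation}\label{eq:ogd}
\sum_{k\in\cI}\ip{c_k-\lambda_k}{v_k}\le\frac{4N+4N}{2\eta}+\eta HK=4\sqrt{NHK}.
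\end{equation}

By the maximal form of Azuma's inequality, with probability at least $1-\delta/4$, every prefix sum of $(\xi_{k,h})$ has absolute value at most $\sqrt{32H^3K\ln(8/\delta)}$. Since $\ln(8/\delta)\le L$, the sum over any interval is then at most $12\sqrt{H^3LK}$. Condition~\eqref{eq:accurate} fails with probability at most $\delta/4$. When both events hold, Lemma~\ref{lem:direction} with $\gamma=\sqrt{SLK/H}$ gives
\[
\sum_{k\in\cI}\ip{\lambda_k}{v_k}\le26\Lambda\sqrt{H^3SLK}+2H\Gamma+12\sqrt{H^3LK}.
\]
Adding \eqref{eq:ogd} proves the lemma.
\end{proof}

\subsection{Combining the Bounds: Main Guarantees}

Let $\cE$ be as in Lemma~\ref{lem:cal}. Let $\cE'=0$ in the known model and $\cE'=2H\cE$ in the unknown model. Since $L=\Ot(B)$ and $L'=\Ot(S)$,
\[
\cE+\cE'=
\begin{cases}
\Ot\big(\sqrt{HSB(A+H^2)K}\big)&\text{in the known model,}\\[2pt]
\Ot\big(H^{5/2}S\sqrt{ABK}\big)&\text{in the unknown model.}
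\end{cases}
\]

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} runs in time $\mathrm{poly}(S,A,B,K)$. Against any optimizer, it has the following guarantees.
\begin{enumerate}
\item \textbf{Non-manipulability:} with probability at least $1-\delta$, for all intervals $\cI$ and all $w\in[0,1]^{\cZ}$,
\[
\sum_{k\in\cI}\ip{w}{o_k}\le|\cI|\cdot\SE_w\big(3\cE'/|\cI|\big)+\cE+\cE'.
\]
On the same event, the learner earns at least $|\cI|\cdot\val-\cE-2\cE'$ on every interval $\cI$.
\item \textbf{Low interval stochastic regret:} for each $\sigma$-stationary interval $\cI$, with probability at least $1-\delta$,
\[
\sum_{k\in\cI}\ip{u}{o_k}\ge|\cI|\,U^\star(\sigma)-2(\cE+\cE').
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Work on the event of Lemma~\ref{lem:cal}. There $\Cal\le\cE$ and $\Gamma\le\cE$, so the quantity $X$ of Theorem~\ref{thm:manip} is at most $\cE'$. The cap on the optimizer follows from \eqref{eq:manip}, because $\SE_w(\cdot)$ is nondecreasing. The bound in terms of $\val$ follows from \eqref{eq:earn}, because $V_k(s_1)\ge U^\star(f_k)\ge\val$.

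For the second part, also assume the event of Lemma~\ref{lem:conc}. By \eqref{eq:earn} and Theorem~\ref{thm:optimism}, the regret is at most $4H^2\Lambda\gamma+\cE+2\cE'$. The first term equals $4\Lambda\sqrt{H^3SLK}\le\cE$.

Finally, consider the work in one episode. The tests take $O(SBK)$ operations. Line~\ref{line:center} maximizes a convex function over the hull of $B$ points, so it suffices to check those points. Line~\ref{line:saddle} is an $A\times B$ matrix game, and hence a linear program. The remaining steps take $O(S^2AB)$ operations.
\end{proof}

In the unknown model, $\SE_w(3\cE'/K)\to\SE_w$ as $K\to\infty$. So in every fixed game the optimizer still earns at most $\SE_w\cdot K+o(K)$.

\section{What the Optimizer Can Get, and Optimality of the Rates}\label{sec:tight}

In this section we show that the cap cannot be lowered except through tie-breaking. We then determine how the two error terms trade off against each other.

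\subsection{Achieving the Weak Stackelberg Value}

The \emph{weak Stackelberg value} breaks the learner's ties against the optimizer:
\[
\WSE_w=\sup_\sigma\ \min_{\pi:\ \gap(\pi,\sigma)=0}\ip{w}{d^{\pi,\sigma}}.
\]
As in normal-form games~\cite{DSS19}, the optimizer can secure it by standing still.

\begin{proposition}\label{prop:weak}
Suppose that a learner has expected regret $o(K)$ against every fixed Markov policy. For every $\varepsilon>0$, some fixed Markov policy earns the optimizer at least $(\WSE_w-\varepsilon)K-o(K)$ in expectation.
\end{proposition}

\begin{proof}
Choose $\sigma$ within $\varepsilon$ of the supremum. Against $\sigma$, the learner faces a Markov decision process. In such a process, every randomized history-dependent policy has the same occupancy measure as some Markov policy~\cite[Theorem 5.5.1]{Put94}. Hence $\frac1K\sum_k\E[o_k]=d^{\pi^{(K)},\sigma}$ for some Markov policy $\pi^{(K)}$, and $\gap(\pi^{(K)},\sigma)\to0$. The set of Markov policies is compact, and by continuity every limit point of $(\pi^{(K)})$ is a best response to $\sigma$. Therefore $\liminf_K\ip{w}{d^{\pi^{(K)},\sigma}}\ge\WSE_w-\varepsilon$.
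\end{proof}

\subsection{The Trade-off Between Manipulability and Regret}

In a zero-sum game, the optimizer's gain over its Stackelberg value equals the learner's loss relative to $\val$. Only one direction then needs to be controlled, and the expected loss can be pushed below $\sqrt K$.

\begin{theorem}\label{thm:zerosum}
In the known model, for every $M\in(0,\sqrt{SK}]$ there is a polynomial-time learner with the following guarantees. Against any optimizer, its expected payoff on every interval $\cI$ is at least $|\cI|\cdot\val-M$. On every stationary interval, its expected regret is $\Ot(H^3SBK/M)$.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:main} with $\lambda_k=-u$ for all $k$, with $\delta=1/K$, and with $\gamma=26HSL\Lambda K/M$. In the known model, \eqref{eq:accurate} always holds and $\Gamma=\kappa_k=0$. Taking expectations in Lemma~\ref{lem:direction} and using Lemma~\ref{lem:reference}(b) gives
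\[
\E\sum_{k\in\cI}\ip{u}{o_k}\ge\E\sum_{k\in\cI}V_k(s_1)-M.
\]
The first claim follows from $V_k(s_1)\ge\val$. On a stationary interval, Theorem~\ref{thm:optimism} applies except with probability $\delta/2$, and $V_k(s_1)\ge0$ always. The expected regret is therefore at most
\[
M+4H^2\Lambda\gamma+\delta HK=M+\frac{104H^3SL\Lambda^2K}{M}+H.
\]
This is $\Ot(H^3SBK/M)$, because $SK/M\ge\max\{M,1\}$.
\end{proof}

The matching lower bound rests on a simple observation. A learner that concedes little must leave some state unvisited for a long time, and the optimizer can change its behavior exactly there.

\begin{theorem}\label{thm:lower}
Let $H\ge2$ and $n=2^{H-1}-1$. There is a constant-sum game with $S=2n+1$ and $A=B=2$, known to the learner, with the following property. Suppose that $n\le M\le nK/5$, and that a learner holds the optimizer's expected payoff to at most $\SE_w\cdot K+M$ against every strategy. Then for some strategy of the optimizer, the learner has expected regret at least $nK/(40M)$ on a stationary interval.
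\end{theorem}

\begin{proof}
The states form a complete binary tree with $n+1$ leaves, and the learner's action selects the next state. Rewards are deterministic and are paid only at the leaves. Label the optimizer's actions $0$ and $1$. At one \emph{safe} leaf the learner receives $1/2$. At each of the $n$ \emph{risky} leaves it receives the optimizer's action $b$. The optimizer receives one minus the learner's reward at the leaf. Thus $\val=\SE_w=1/2$.

First let the optimizer always play $0$. Its payoff exceeds $K/2$ by half the number of visits to risky leaves, so the expected number of these visits is at most $2M$. Let $m=\lceil4M/n\rceil$, so that $m\le5M/n\le K$. Take $m$ disjoint intervals, each of length
\[
\lfloor K/m\rfloor\ge\frac{K}{2m}\ge\frac{nK}{10M}.
\]
For one of these intervals $\cI$ and one risky leaf $s$, the expected number of visits to $s$ during $\cI$ is at most $2M/(mn)\le1/2$. So the learner avoids $s$ throughout $\cI$ with probability at least $1/2$.

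Now let the optimizer play $1$ at $s$ during $\cI$, and $0$ in all other situations. The learner's observations are unchanged until it visits $s$ during $\cI$, so it still avoids $s$ throughout $\cI$ with probability at least $1/2$. The interval $\cI$ is stationary, with best-response value $1$. The learner earns at most $1$ in every episode, and at most $1/2$ when it avoids $s$. Its expected regret is thus at least $|\cI|/4\ge nK/(40M)$.
\end{proof}

For $K\ge25n$, taking $M=\sqrt{nK}$ shows that every learner either concedes $\Omega(\sqrt{SK})$ or has interval regret $\Omega(\sqrt{SK})$. In these games $H=O(\log S)$ and $A=B=2$. Up to logarithmic factors, the lower bound therefore matches Theorem~\ref{thm:main} in the known model, and it matches Theorem~\ref{thm:zerosum} for all $S\le M\le\sqrt{SK}$.

\section*{AI Disclosure}

The results and the text of this paper were produced by an AI system. The proofs have not been refereed or machine-checked.

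\begin{thebibliography}{ACMMSS25}
\small

\bibitem[ABH11]{ABH11} J.~Abernethy, P.~L. Bartlett, and E.~Hazan. Blackwell approachability and no-regret learning are equivalent. In \emph{COLT}, 2011.

\bibitem[ACMMSS25]{ACMMSS25} E.~R. Arunachaleswaran, N.~Collina, Y.~Mansour, M.~Mohri, J.~Schneider, and B.~Sivan. Swap regret and correlated equilibria beyond normal-form games. In \emph{EC}, 2025.

\bibitem[AFFLS26]{AFFLS26} I.~Anagnostides, G.~Farina, M.~Fishelson, H.~Luo, and J.~Schneider. Swap regret minimization through response-based approachability. In \emph{COLT}, 2026. arXiv:2602.06264.

\bibitem[AGO19]{AGO19} P.~Auer, P.~Gajane, and R.~Ortner. Adaptively tracking the best bandit arm with an unknown number of distribution changes. In \emph{COLT}, 2019.

\bibitem[AOM17]{AOM17} M.~G. Azar, I.~Osband, and R.~Munos. Minimax regret bounds for reinforcement learning. In \emph{ICML}, 2017.

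\bibitem[AYS24]{AYS24} Y.~Arslantas, E.~Yuceel, and M.~O. Sayin. Strategizing against Q-learners: A control-theoretical approach. arXiv:2403.08906, 2024.

\bibitem[BMSW18]{BMSW18} M.~Braverman, J.~Mao, J.~Schneider, and S.~M. Weinberg. Selling to a no-regret buyer. In \emph{EC}, 2018.

\bibitem[BS15]{BS15} A.~Bernstein and N.~Shimkin. Response-based approachability with applications to generalized no-regret problems. \emph{Journal of Machine Learning Research}, 16:747--773, 2015.

\bibitem[CFLW26]{CFLW26} N.~Collina, E.~J. Fullerton, J.~Liu, and S.~M. Weinberg. Non-manipulability and approachability beyond two-player games. arXiv:2611.33562, 2026.

\bibitem[CT06]{CT06} T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}. Wiley, second edition, 2006.

\bibitem[DSS19]{DSS19} Y.~Deng, J.~Schneider, and B.~Sivan. Strategizing against no-regret learners. In \emph{NeurIPS}, 2019.

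\bibitem[FST26]{FST26} G.~Fikioris, B.~Sivan, and \'E.~Tardos. Learning vs.\ optimizing players in budgeted games. arXiv preprint, November 2026.

\bibitem[GS15]{GS15} S.~Ganzfried and T.~Sandholm. Safe opponent exploitation. \emph{ACM Transactions on Economics and Computation}, 3(2), 2015.

\bibitem[JB09]{JB09} M.~Johanson and M.~Bowling. Data biased robust counter strategies. In \emph{AISTATS}, 2009.

\bibitem[JLWY24]{JLWY24} C.~Jin, Q.~Liu, Y.~Wang, and T.~Yu. V-learning---a simple, efficient, decentralized algorithm for multiagent reinforcement learning. \emph{Mathematics of Operations Research}, 2024.

\bibitem[JZB07]{JZB07} M.~Johanson, M.~Zinkevich, and M.~Bowling. Computing robust counter-strategies. In \emph{NeurIPS}, 2007.

\bibitem[LC10]{LC10} J.~Letchford and V.~Conitzer. Computing optimal strategies to commit to in extensive-form games. In \emph{EC}, 2010.

\bibitem[LLRZ26]{LLRZ26} J.~Liu, H.~Luo, L.~J. Ratliff, and Z.~Zhang. Near-optimal $\sqrt K$-regret for online learning in uninformed Markov games. arXiv:2611.01649, 2026.

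\bibitem[LLZR26]{LLZR26} J.~Liu, H.~Luo, Z.~Zhang, and L.~J. Ratliff. Online learning for uninformed Markov games: Empirical Nash-value regret and non-stationarity adaptation. arXiv:2602.07205, 2026.

\bibitem[LWJ22]{LWJ22} Q.~Liu, Y.~Wang, and C.~Jin. Learning Markov games with adversarial opponents: Efficient algorithms and fundamental limits. In \emph{ICML}, 2022.

\bibitem[MMSS22]{MMSS22} Y.~Mansour, M.~Mohri, J.~Schneider, and B.~Sivan. Strategizing against learners in Bayesian games. In \emph{COLT}, 2022.

\bibitem[MS03]{MS03} S.~Mannor and N.~Shimkin. The empirical Bayes envelope and regret minimization in competitive Markov decision processes. \emph{Mathematics of Operations Research}, 28(2), 2003.

\bibitem[MSSVC25]{MSSVC25} A.~M\"uller, J.~Schneider, S.~Skoulakis, L.~Viano, and V.~Cevher. Best of both worlds: Regret minimization versus minimax play. arXiv:2502.11673, 2025.

\bibitem[Pag54]{Pag54} E.~S. Page. Continuous inspection schemes. \emph{Biometrika}, 41:100--115, 1954.

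\bibitem[PS04]{PS04} R.~Powers and Y.~Shoham. New criteria and a new algorithm for learning in multi-agent systems. In \emph{NeurIPS}, 2004.

\bibitem[Put94]{Put94} M.~L. Puterman. \emph{Markov Decision Processes: Discrete Stochastic Dynamic Programming}. Wiley, 1994.

\bibitem[Sha53]{Sha53} L.~S. Shapley. Stochastic games. \emph{Proceedings of the National Academy of Sciences}, 39(10):1095--1100, 1953.

\bibitem[TWYS21]{TWYS21} Y.~Tian, Y.~Wang, T.~Yu, and S.~Sra. Online learning in unknown Markov games. In \emph{ICML}, 2021.

\bibitem[WL21]{WL21} C.-Y. Wei and H.~Luo. Non-stationary reinforcement learning without prior knowledge: An optimal black-box approach. In \emph{COLT}, 2021.

\bibitem[YTZS21]{YTZS21} T.~Yu, Y.~Tian, J.~Zhang, and S.~Sra. Provably efficient algorithms for multi-objective competitive RL. In \emph{ICML}, 2021.

\bibitem[Zin03]{Zin03} M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. In \emph{ICML}, 2003.

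\end{thebibliography}

\appendix

\section{Why Swap Regret at Each State Is Insufficient}\label{app:local}

In this section we give a sequence of play in which the learner has no swap regret at any state, and the optimizer nevertheless earns $\Omega(K)$ above its Stackelberg value.

Let $H=2$. At the initial state, which pays nothing, the learner chooses whether to \emph{leave} or to \emph{enter}. Leaving leads to a state that pays $2/3$ to the learner and $0$ to the optimizer. Entering leads to a state with rewards
\[
u=\begin{bmatrix}1&0\\0&1/2\end{bmatrix},\qquad
w=\begin{bmatrix}0&0\\1&1\end{bmatrix},
\]
where the learner picks the row. Suppose that the optimizer commits to the first column with probability $q$. Entering is then worth $\max\{q,(1-q)/2\}$ to the learner, so a best response enters only if $q\ge2/3$. In that case it plays the first row. Hence $\SE_w=0$.

Now let $K$ be even, and let the learner always enter. Both players choose their first action in odd episodes and their second action in even episodes. After entering, the learner best responds in every episode, so it has no swap regret at that state. At the initial state, entering yields $3/4$ on average and leaving yields $2/3$, so it has no swap regret there either. The optimizer earns $K/2$.

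This play is not a mixture of best-response pairs. The even episodes are explained only by a forecast under which the learner should have left. By Theorem~\ref{thm:manip}, the play has occupancy-calibration error at least $K/2$ in the known model.

\end{document}
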